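\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\mart}{d(\mathrm{mart})}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dv}{div}

\title{On closed-loop selection in mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

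\begin{abstract}
We study $N$-player games driven by independent Brownian motions, whose limit is a submodular potential mean field game with several equilibria. Daudin, Jackson and Seeger showed that open-loop equilibria select the optimizer of the potential, and left the closed-loop case open. We prove that every sequence of closed-loop Nash equilibria, Markovian or not, converges to the optimizer, unless a translation of size at most $r$ moves the initial law onto a shock. The margin $r$ is quadratic in the spread of the mean field equilibria. In a follow-the-crowd example, uniqueness fails on an interval of initial states with length of order $\varepsilon$, and the limit is identified outside a subinterval with length of order $\varepsilon^2$.
\end{abstract}

\maketitle

\section{Introduction}
Mean field games, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describe symmetric differential games with many players. When the master equation has a smooth solution, for instance under monotonicity, the closed-loop Nash equilibria of the $N$-player game converge to the unique mean field equilibrium \cite{CDLL}. Without uniqueness, Lacker \cite{La} proved that their limit points are weak mean field equilibria. This does not tell us which equilibria appear.

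For potential games it has been conjectured that the limit is an optimizer of the associated control problem; see \cite{CeDi} and \cite[Conjecture 1.4]{DJS}. For open-loop equilibria this was verified in linear-quadratic models by Delarue and Foguen Tchuendom \cite{DFT} and by Cecchin and Dianetti \cite{CeDi}. Daudin, Jackson and Seeger \cite{DJS} recently proved it for submodular potential games, for an open dense set of initial conditions, with general Hamiltonians and with a rate. They point out that the closed-loop problem seems to need different ideas \cite[Remark 1.1]{DJS}. The closed-loop selection theorems recorded in this literature are those of Cecchin, Dai Pra, Fischer and Pelino \cite{CDFP} and of Bayraktar and Zhang \cite{BZ}. Both concern a symmetric game with two states.

In this paper we prove a closed-loop selection theorem for submodular potential games with Brownian noise and quadratic control cost, in any dimension. Strategies may depend on the whole history of all players. Let $\rho(t)$ be the spread of the mean field equilibria started at time $t$, defined in \eqref{rho}, and let
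\[
r=C_*\int_0^T\rho(t)^2\,dt .
\]
The constant $C_*$ depends on the dimension, the horizon and the regularity of the rewards in the state, but not on their regularity in the measure. Theorem~\ref{main} says that closed-loop equilibria are asymptotically trapped between optimizers started from the initial law translated by $-r$ and by $r$. If the optimizer is unique for all translations in $[-r,r]$, they converge to it. Thus a multiplicity of size $\rho$ is resolved up to an error of size $\rho^2$. The theorem does not identify the limit within distance $r$ of a shock, and we do not claim that the conjecture holds there.

In outline, our argument resembles those of \cite{BZ} and \cite{CDFP}. There, a sign condition propagated backward in time shows that players follow the majority, so that the empirical measure never crosses the shock of the entropy solution, and the limit is then identified on one side of the shock. Our sign condition is Proposition~\ref{order}. As in \cite[(1.17)]{DJS}, which builds on Lions and Seeger \cite{LS}, it compares the players' drift with a translate of the optimal feedback of an $N$-agent control problem.

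The new difficulty is that closed-loop controls do not satisfy the system to which this comparison applies. Each player also tries to influence the others, and near a shock there is no reason for this incentive to be small. We show that its total relative entropy, summed over all players, is at most of order $\rho^2$. Removing it by a change of measure therefore changes probabilities by at most order $\rho$, and expected marginal rewards by at most order $\rho^2$. The comparison can absorb an error of the latter kind. Relative entropy was used in \cite{La} to control the deviation of one player. Our estimate comes instead from a stochastic Hamilton--Jacobi equation, in the sense of \cite{Pe}, for an observer who has no influence on the game.

Section~\ref{sec:model} sets up the game. Section~\ref{sec:non} gives an example with many equilibria, and Section~\ref{sec:control} treats the control problem. In Section~\ref{sec:closed} we prove the entropy estimate, and in Section~\ref{sec:sel} the sign condition and the selection theorem.

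\section{Submodular potential mean field games}\label{sec:model}
Vectors are compared coordinatewise, $z_+$ is the coordinatewise positive part, and $\one=(1,\dots,1)$. For $m,m'\in\mathcal P(\R^d)$ let
\[
\dd(m,m')=\inf\E\sum_{l=1}^d|\arctan\xi_l-\arctan\xi'_l|,\qquad
\dd_+(m,m')=\inf\E\sum_{l=1}^d(\arctan\xi_l-\arctan\xi'_l)_+,
\]
where the infima are over couplings $\xi\sim m$, $\xi'\sim m'$. Both satisfy the triangle inequality, and $\dd$ metrizes weak convergence. We have $\dd_+(m,m')=0$ exactly when $m'$ stochastically dominates $m$. The identity $|z|=2z_+-z$ gives, for any three measures,
\begin{equation}\label{three}
\dd(m,\overline m)\le 2\dd_+(m,\overline m)+\dd_+(\underline m,m)+\dd(\underline m,\overline m).
\end{equation}
For a multi-index $n$ and a function $v$ on $\R^d$, put
\[
\langle x\rangle_n=\prod_{l:\,n_l>0}(1+x_l^2),\qquad [v]_k=\max_{|n|\le k}\big\|\langle x\rangle_n\,\partial^nv\big\|_{L^\infty}.
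\]

We work with a running reward $f(x,m)$ and a terminal reward $g(x,m)$, the negatives of the usual costs. The following assumptions are in force throughout.
\begin{enumerate}[({A}1)]
\item There are constants $K,\kappa,\Lambda$ such that $[f(\cdot,m)]_{d+4}+[g(\cdot,m)]_{d+4}\le K$ and
\[
[f(\cdot,m)-f(\cdot,m')]_{d+4}+[g(\cdot,m)-g(\cdot,m')]_{d+4}\le\min\{\kappa,\Lambda\,\dd(m,m')\}.
\]
\item There is a potential $F$ with $F(m')-F(m)=\int_0^1\int f(x,m+s(m'-m))\,(m'-m)(dx)\,ds$, and likewise a potential $G$ for $g$.
\item The derivatives $\partial_lf(x,m)$ and $\partial_lg(x,m)$ are nondecreasing in $x_k$ for $k\ne l$, and nondecreasing in $m$ for the stochastic order.
\end{enumerate}
Condition (A3) is submodularity of the costs. We may assume $\kappa\le2K$. \emph{The letter $C$ denotes constants that depend only on $d,T,K$.} Comparing $m$ and $m'$ with the law of $\xi\wedge\xi'$, we obtain
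\begin{equation}\label{onesided}
\nabla f(x,m)\le\nabla f(x,m')+\Lambda\,\dd_+(m,m')\one,
\end{equation}
and the same for $g$. By continuity, $f$, $g$ and \eqref{onesided} extend to measures on $[-\infty,\infty]^d$. The assumptions are invariant under $x\mapsto-x$, so each upper bound below has a mirror lower bound.

Fix an initial law $\mu\in\mathcal P(\R^d)$, and let $\WW_\mu$ be Wiener measure started from $\mu$. Let $\X=(X^1,\dots,X^N)$ be the coordinate process on $C([0,T];\R^{dN})$, and $(\mathcal F_t)$ its filtration augmented under $\WW_\mu^{\otimes N}$. Write $m_{\x}=\frac1N\sum_i\delta_{x^i}$ and $m^N_t=m_{\X_t}$. A \emph{closed-loop strategy} of player $i$ is a progressively measurable process $\alpha^i$ such that $\int\alpha^i\cdot dX^i$ is a BMO martingale under $\WW_\mu^{\otimes N}$. All bounded feedbacks, with or without memory, are included. A profile $\boldsymbol\alpha$ defines an equivalent measure $\PP^{\boldsymbol\alpha}$ under which
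\[
dX^i_t=\alpha^i_t\,dt+dW^i_t,
\]
where the $W^i$ are independent Brownian motions. This change of measure preserves the BMO class \cite{Ka} and the martingale representation property. The reward of player $i$ is
\[
J^i(\boldsymbol\alpha)=\E^{\boldsymbol\alpha}\bigg[\int_0^T\Big(f(X^i_t,m^N_t)-\frac12|\alpha^i_t|^2\Big)dt+g(X^i_T,m^N_T)\bigg].
\]

\begin{definition}
A profile $\boldsymbol\alpha$ is a Nash equilibrium if no player $i$ can increase $J^i$ by replacing $\alpha^i$ with another closed-loop strategy.
\end{definition}

A Markovian equilibrium exists, since the Nash system has the Bensoussan--Frehse structure and bounded data; see \cite{XZ}. Our proofs apply to every equilibrium and use no regularity of that system.

Given a continuous flow of measures $\nu$ on $[t,T]$, let $u^\nu$ solve
\begin{equation}\label{HJB}
\partial_su+\tfrac12\Delta u+\tfrac12|\nabla u|^2+f(\cdot,\nu_s)=0,\qquad u(T,\cdot)=g(\cdot,\nu_T),\tag{HJB}
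\end{equation}
and set $b^\nu=\nabla u^\nu$. By the Hopf--Cole formula, $b^\nu$ and its first two derivatives are bounded by $C$, and $\|b^\nu-b^{\nu'}\|_\infty\le C\Lambda\sup_s\dd(\nu_s,\nu'_s)$. The best response $\Psi_{t,m}(\nu)$ is the flow of marginals of the diffusion with drift $b^\nu$ and law $m$ at time $t$. A \emph{mean field equilibrium} is a fixed point of $\Psi_{t,m}$.

To measure non-uniqueness, start from the constant flows $\overline\nu^0=\delta_{+\infty\one}$ and $\underline\nu^0=\delta_{-\infty\one}$, and put $\overline\nu^{k+1}=\Psi_{t,m}(\overline\nu^k)$ and $\underline\nu^{k+1}=\Psi_{t,m}(\underline\nu^k)$. This is the iteration by which the largest and smallest equilibria are constructed in \cite{DFFN}. Define
\begin{equation}\label{rho}
\gap_k(t)=\sup_{m\in\mathcal P(\R^d)}\ \sup_{s\in[t,T]}\dd(\underline\nu^k_s,\overline\nu^k_s),\qquad
\rho(t)=\min\Big\{\kappa,\ \Lambda\inf_k\gap_k(t)\Big\}.
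\end{equation}

Finally, let $m^{+a}$ be the translate of $m$ by $a\one$, and let $\mathcal H$ denote relative entropy. The mean field control problem started from $\mu^{+a}$ is to maximize
\begin{equation}\label{MFC}
\mathcal J_a(\Pi)=\int_0^TF(\Pi_t^{+a})\,dt+G(\Pi_T^{+a})-\mathcal H(\Pi\,|\,\WW_\mu)\tag{MFC}
\end{equation}
over laws $\Pi$ on $C([0,T];\R^d)$ with $\Pi_0=\mu$. The entropy is the usual quadratic control cost. Let $\mathcal M^a$ be the set of flows $(\Pi_t^{+a})_{t\le T}$ of maximizers. We call $a$ a \emph{shock} if $\mathcal M^a$ has more than one element.

\section{Non-uniqueness}\label{sec:non}
We describe a follow-the-crowd game to which the selection theorem will be applied. Let $d=T=1$, $f=0$, $\phi=\tanh$ and $\mu=\delta_{x_0}$. With $B$ a standard Brownian motion, set
\[
\mathcal L(\theta,x)=\log\E e^{\theta\phi(x+B_1)},\qquad v=\min_{|\theta|,|x|\le1}\partial_\theta^2\mathcal L(\theta,x)\in(0,1).
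\]
Fix $0<\ell<v/2$. Let $\psi$ be odd, nondecreasing, Lipschitz and equal to $1$ on $[\ell,\infty)$. For $0<\varepsilon\le1$ take
\begin{equation}\label{example}
g(x,m)=\varepsilon\,\phi(x)\,\psi\Big(\frac1\varepsilon\int\phi\,dm\Big).
\end{equation}
The assumptions hold with $K=[\phi]_5$, $\kappa=2K\varepsilon$ and $G(m)=\varepsilon^2\Sigma(\varepsilon^{-1}\int\phi\,dm)$, where $\Sigma'=\psi$. For $|y|\le1$, let $\Pi^y$ be the law with density proportional to $e^{\varepsilon y\phi(X_1)}$ with respect to $\WW_\mu$.

\begin{prop}\label{many}
If $0<x_0\le1$, then $\Pi^1$ is the unique maximizer of $\mathcal J_0$. If $0<x_0<\ell\varepsilon$, there are at least three mean field equilibria, and for a suitable $\psi$ there is a continuum of them.
\end{prop}
\begin{proof}
The Legendre transform $\Sigma^*$ is even and $\ell$-Lipschitz on $[-1,1]$. Writing $\Sigma$ as the transform of $\Sigma^*$, we see that every maximizer of $\mathcal J_0$ is of the form $\Pi^y$, where $y$ maximizes $\mathcal L(\varepsilon y,x_0)-\varepsilon^2\Sigma^*(y)$ on $[-1,1]$. Since $x_0>0$, we have $\mathcal L(\theta,x_0)>\mathcal L(-\theta,x_0)$ for $\theta>0$, so $y\ge0$. Moreover $\partial_\theta\mathcal L(\theta,x_0)\ge v\theta$ on $[0,1]$. Hence for $0\le y<1$,
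\[
\mathcal L(\varepsilon,x_0)-\mathcal L(\varepsilon y,x_0)\ge\tfrac v2\varepsilon^2(1-y^2)>\ell\varepsilon^2(1-y)\ge\varepsilon^2\big(\Sigma^*(1)-\Sigma^*(y)\big).
\]
This proves the first claim.

Every best response is one of the $\Pi^y$, and $\Pi^y$ is an equilibrium exactly when $y=\psi(z(y))$, where $z(y)=\varepsilon^{-1}\partial_\theta\mathcal L(\varepsilon y,x_0)$. We have $z'\ge v>2\ell$ and $0<z(0)\le x_0/\varepsilon<\ell$. Thus $z(1)>\ell$ and $z(-1)<-\ell$, so $y=\pm1$ are solutions. The function $y-\psi(z(y))$ is positive just above $-1$ and negative just below $1$, which gives a third solution. Finally, $z$ maps some closed interval $I\subset(0,1)$ into $(0,\ell)$. If we choose $\psi=z^{-1}$ on $z(I)$, every $y\in I$ is a solution.
\end{proof}

\section{The control problem}\label{sec:control}
A matrix is \emph{cooperative} if its off-diagonal entries are nonnegative. We will often use that the fundamental solution of a linear ODE with a bounded cooperative matrix has nonnegative entries. Set $L=(1+T)K$.

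\begin{lemma}\label{coop}
Let $\varphi_t$, $0\le t\le T$, and $\varphi$ be bounded functions on a Euclidean space, continuous in $t$, with bounded gradients and Hessians. Suppose that the Hessians are cooperative, with diagonal entries at least $-K$. Then the solution of
\[
\partial_t\Phi+\tfrac12\Delta\Phi+\tfrac12|D\Phi|^2+\varphi_t=0,\qquad\Phi(T,\cdot)=\varphi,
\]
has a bounded cooperative Hessian, with diagonal entries at least $-L$.
\end{lemma}
\begin{proof}
The Hopf--Cole formula bounds $M=D^2\Phi$ and allows us to mollify the data. We have
\[
\big(\partial_t+\tfrac12\Delta+D\Phi\cdot D\big)M+M^2+D^2\varphi_t=0.
\]
Let $\eta(t)$ be the supremum of the negative parts of the off-diagonal entries of $M(t,\cdot)$. For $i\ne j$, the entry $(M^2)_{ij}$ equals $(M_{ii}+M_{jj})M_{ij}+\sum_{k\ne i,j}M_{ik}M_{kj}$, and the last sum is at least $-c\,\eta(t)$ for some finite $c$. The Feynman--Kac formula gives $\eta(t)\le c'\int_t^T\eta$, so $\eta=0$. The diagonal bound follows from $(M^2)_{ii}\ge0$.
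\end{proof}

By (A3) the lemma applies to \eqref{HJB}, so $Db^\nu$ is cooperative. It also applies to $F^N(\x)=NF(m_\x)$ and $G^N(\x)=NG(m_\x)$, because
\begin{equation}\label{grad}
D_{x^i}F^N(\x)=\nabla f(x^i,m_\x),\qquad D_{x^i}G^N(\x)=\nabla g(x^i,m_\x).
\end{equation}
Let $\Phi^N$ be the corresponding solution on $\R^{dN}$. Its gradient $D\Phi^N$ is the optimal feedback of the $N$-agent control problem. It has entries bounded by $L$, and it is $C^{1,2}$ on $[0,T)\times\R^{dN}$ by interior regularity. For us it plays the role of the entropy solution in \cite{BZ}. The next lemma is standard; compare \cite{La17}.

\begin{lemma}\label{limit}
\begin{enumerate}[(a)]
\item The set $\mathcal M^a$ is nonempty and consists of mean field equilibria with initial law $\mu^{+a}$. On an interval without shocks, its element $m^a$ is continuous in $a$ for the distance $\sup_t\dd$.
\item Let $a_N\to a$, and let $\Z$ be the diffusion with drift $D\Phi^N$ and initial law $(\mu^{+a_N})^{\otimes N}$. Then $\inf_{\nu\in\mathcal M^a}\sup_t\dd(m_{\Z_t},\nu_t)\to0$ in probability.
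\end{enumerate}
\end{lemma}
\begin{proof}
The potentials are bounded and $\dd$-Lipschitz. So $\mathcal J_a$ is upper semicontinuous, has compact superlevel sets, and is continuous in $a$ uniformly in $\Pi$. This gives existence and continuity. Let $\Pi$ be a maximizer with flow $m$. Perturbing it to $(1-s)\Pi+s\Pi'$ and using convexity of the entropy, we find that $\Pi$ also maximizes the reward of a single player facing $m$. That problem has a unique solution, whose translate by $a\one$ has drift $b^m$. This proves (a).

By the Gibbs variational principle, the law $R^N$ of $\Z-a_N\one$ maximizes the expected $N$-agent reward minus $\mathcal H(\,\cdot\,|\,\WW_\mu^{\otimes N})$, among laws with initial marginal $\mu^{\otimes N}$. The drifts are bounded, so the empirical measures of the paths are tight. Any limit in distribution $\Pi$ satisfies $\Pi_0=\mu$ and, along the subsequence,
\[
\E\,\mathcal H(\Pi\,|\,\WW_\mu)\le\liminf N^{-1}\mathcal H(R^N|\,\WW_\mu^{\otimes N}),
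\]
by the chain rule, convexity and lower semicontinuity of the entropy \cite[Chapter 2]{DE}. Comparison of $R^N$ with the $N$-fold product of a maximizer gives $\E\mathcal J_a(\Pi)\ge\max\mathcal J_a$. Hence $\Pi$ is almost surely a maximizer.
\end{proof}

\section{Closed-loop equilibria}\label{sec:closed}
Fix $N$ and a Nash equilibrium $\boldsymbol\alpha$. Write $\PP=\PP^{\boldsymbol\alpha}$, $\E_t=\E[\,\cdot\,|\mathcal F_t]$, $f_t=f(\cdot,m^N_t)$ and $g_T=g(\cdot,m^N_T)$. This section does not use (A2) or (A3). Let $V^i_t$ be the conditional expectation of the remaining reward of player $i$. By martingale representation,
\begin{equation}\label{V}
dV^i_t=\big(\tfrac12|\alpha^i_t|^2-f_t(X^i_t)\big)dt+\sum_j z^{ij}_t\cdot dW^j_t,\qquad V^i_T=g_T(X^i_T).
\end{equation}
We begin with the usual first order condition; see also \cite{PT}.

\begin{lemma}\label{foc}
We have $z^{ii}=\alpha^i$ almost everywhere, and $|V^i|\le L$.
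\end{lemma}
\begin{proof}
Let player $i$ use $\alpha^i+s\gamma$, with $\gamma$ bounded and $s\in\R$, and let $\E^{(s)}$ be the resulting expectation. By \eqref{V}, the reward changes by
\[
\E^{(s)}\int_0^T\big(s\,\gamma\cdot(z^{ii}-\alpha^i)-\tfrac12s^2|\gamma|^2\big)dt\le0.
\]
The density with respect to $\PP$ tends to $1$ in $L^2$ as $s\to0$. Dividing by $|s|$ gives $\E\int\gamma\cdot(z^{ii}-\alpha^i)\,dt=0$, which is the first claim.

Clearly $V^i\le L$, and $V^i$ is bounded because $\alpha^i$ is BMO. Since $z^{ii}=\alpha^i$, It\^o's formula shows that $\exp(-V^i_t-\int_0^tf_s(X^i_s)ds)$ is a submartingale. Hence $V^i\ge-L$.
\end{proof}

For $t\in[0,T]$ and an $\mathcal F_t$-measurable continuous flow $\nu$ on $[t,T]$, define
\begin{equation}\label{var}
\varrho_t(\nu)^2=\E_t\bigg[[g_T-g(\cdot,\nu_T)]_{d+4}^2+\int_t^T[f_s-f(\cdot,\nu_s)]_{d+4}^2\,ds\bigg]\le(1+T)\kappa^2 .
\end{equation}
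This measures how well the interaction can be predicted at time $t$. We now construct the value of an observer who faces the same rewards as the players, but whose state does not enter $m^N$.

\begin{lemma}\label{observer}
There are adapted random fields $U_t(x)$ and $\zeta^j_t(x)$ with $[U_t]_{d+3}+[\nabla U_t]_{d+3}\le C$ and
\begin{equation}\label{SHJB}
dU_t=-\big(\tfrac12\Delta U_t+\tfrac12|\nabla U_t|^2+f_t\big)dt+\sum_j\zeta^j_t\cdot dW^j_t,\qquad U_T=g_T .
\end{equation}
For all $t$ and $\nu$ as above, and all $s\in[t,T]$,
\begin{equation}\label{stab}
\E_t[\nabla U_s-b^\nu(s,\cdot)]_{d+3}^2+\E_t\int_t^T\sum_j\|\zeta^j_{s'}\|_{C^2}^2\,ds'\le C\varrho_t(\nu)^2 .
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $(P_s)$ be the heat semigroup on $\R^d$. For $k\le d+4$ and $s\le T$,
\[
[vw]_k\le C[v]_k[w]_k,\qquad[P_sv]_k\le C[v]_k,\qquad[\nabla P_sv]_k\le Cs^{-1/2}[v]_k .
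\]
These follow from $\langle x\rangle_{n+n'}\le\langle x\rangle_n\langle x\rangle_{n'}$ and $\langle x\rangle_n\le2^d\langle x+y\rangle_n\langle y\rangle_n$. Therefore Picard iteration solves
\begin{equation}\label{mild}
p_t=\E_t\bigg[P_{T-t}\nabla g_T+\int_t^T\Big(P_{s-t}\nabla f_s+\tfrac12\nabla P_{s-t}|p_s|^2\Big)ds\bigg]
\end{equation}
near $T$, among adapted fields with $[p_t]_{d+3}$ bounded. The solution can be continued backward for as long as this norm stays bounded. Set
\[
U_t=\E_t\Big[P_{T-t}g_T+\int_t^TP_{s-t}\big(f_s+\tfrac12|p_s|^2\big)ds\Big].
\]
Then $\nabla U=p$. From $\partial_sP_s=\frac12\Delta P_s$ and Fubini's theorem,
\[
U_t=\E_t\,\Xi_t,\qquad\text{where}\quad\Xi_t=g_T+\int_t^T\big(\tfrac12\dv p_s+\tfrac12|p_s|^2+f_s\big)ds .
\]

\textbf{Step 2.} Let $H$ be the separable Hilbert space with norm
\[
\|v\|_H^2=\sum_{|n|\le2}\ \sum_{n'\in\{0,1\}^d}\int|\partial^{n+n'}v|^2\,\frac{\langle x\rangle_{n'}^2}{\langle x\rangle_{\one}}\,dx .
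\]
In one variable, $\sup|v|^2\le C\int\big(v^2(1+x^2)^{-1}+(v')^2(1+x^2)\big)dx$. Applying this in each coordinate gives $\|v\|_{C^2}\le C\|v\|_H$. Also $\|v\|_H\le C[v]_{d+2}$. So $\Xi_t$ is bounded in $H$, and martingale representation in $H$ yields \eqref{SHJB}, with
\begin{equation}\label{iso}
\E_t\int_t^T\sum_j\|\zeta^j_s\|_H^2\,ds=\E_t\|\Xi_t-\E_t\Xi_t\|_H^2 .
\end{equation}
This regularity is enough for the It\^o--Wentzell formula \cite{Ku} to apply to $U$ and to $\nabla U$.

\textbf{Step 3.} We bound $p$ on any interval where it exists. Let $\xi$ start from $x$ at time $t$, with drift $p_s(\xi_s)$ and a new independent Brownian motion. The It\^o--Wentzell formula gives $p_t(x)=\E_t[\nabla g_T(\xi_T)+\int_t^T\nabla f_s(\xi_s)ds]$, so $[p_t]_0\le L$. By the Leibniz rule,
\[
[\,|p|^2]_k\le C\big([p]_0[p]_k+[p]_{k-1}^2\big),\qquad1\le k\le d+3 .
\]
Induction on $k$ in \eqref{mild}, using Gronwall's lemma with the kernel $(s-t)^{-1/2}$, gives $[p_t]_{d+3}\le C$. Thus the solution exists on $[0,T]$.

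\textbf{Step 4.} On $[t,T]$, the field $b^\nu$ solves \eqref{mild} with the data $f(\cdot,\nu_s)$ and $g(\cdot,\nu_T)$. Subtract the two equations and let $\eta(s)^2=\E_t[p_s-b^\nu(s,\cdot)]_{d+3}^2$. The conditional Jensen and Minkowski inequalities give
\[
\eta(s)\le C\varrho_t(\nu)+C\int_s^T(s'-s)^{-1/2}\eta(s')\,ds',
\]
so $\eta\le C\varrho_t(\nu)$. Define $\Xi^\nu_t$ like $\Xi_t$, with $b^\nu$ and $\nu$ in place of $p$ and $m^N$. It is $\mathcal F_t$-measurable. Hence the right side of \eqref{iso} is at most $\E_t\|\Xi_t-\Xi^\nu_t\|_H^2\le C\varrho_t(\nu)^2$.
\end{proof}

In the next estimate the sum over the players is not divided by $N$.

\begin{prop}\label{entropy}
There are adapted processes $\beta^i$ and $A^i$, bounded by $C$, such that, with $e^i=\alpha^i-\beta^i$,
\begin{equation}\label{beta}
d\beta^i_s=\big(-\nabla f_s(X^i_s)+A^i_se^i_s\big)ds+\mart,\qquad\beta^i_T=\nabla g_T(X^i_T).
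\end{equation}
For all $t$ and $\nu$, all $s\in[t,T]$ and all $i$,
\begin{gather}
\E_t\int_t^T\sum_j|e^j_{s'}|^2\,ds'\le C\varrho_t(\nu)^2,\label{ent}\\
\E_t\big[|\beta^i_s-b^\nu(s,X^i_s)|^2+|A^i_s-Db^\nu(s,X^i_s)|^2\big]\le C\varrho_t(\nu)^2 .\label{close}
\end{gather}
\end{prop}
\begin{proof}
Put $p^i=\nabla U(X^i)$, $c^i=\alpha^i-p^i$ and $\Theta^i=V^i-U(X^i)$. Then $|\Theta^i|\le C$ and $\Theta^i_T=0$. By \eqref{V}, \eqref{SHJB}, Lemma~\ref{foc} and the It\^o--Wentzell formula,
\[
d\Theta^i=\big(\tfrac12|c^i|^2-\dv\zeta^i(X^i)\big)ds+\sum_j\eta^{ij}\cdot dW^j,\qquad\eta^{ii}=c^i-\zeta^i(X^i).
\]
Only the $i$-th field $\zeta^i$ enters the drift, and this is what makes the estimate summable.

Let $\chi(y)=\cosh(4y)-1$. Then $\frac12\chi''-|\chi'|\ge4$, and on the range of $\Theta^i$ we have $|\chi'|\le C$ and $|\chi'|^2\le C\chi$. Since $\frac12|c^i|^2\le|\eta^{ii}|^2+|\zeta^i(X^i)|^2$, the drift of $\chi(\Theta^i)$ is at least
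\[
4|\eta^{ii}|^2-C\chi(\Theta^i)-C\|\zeta^i\|_{C^2}^2 .
\]
Multiply $\chi(\Theta^i_s)$ by $e^{Cs}$, integrate from $t$ to $T$, and use $\chi\ge0=\chi(\Theta^i_T)$. This bounds $\E_t\int_t^T|\eta^{ii}|^2ds$, and hence
\begin{equation}\label{c}
\E_t\int_t^T|c^i|^2\,ds\le C\,\E_t\int_t^T\|\zeta^i\|_{C^2}^2\,ds .
\end{equation}

Next let $A^i=D^2U(X^i)$ and $n^i=\nabla\dv\zeta^i(X^i)$. The It\^o--Wentzell formula for $\nabla U$ gives
\[
dp^i=\big(-\nabla f_s(X^i)+A^ic^i+n^i\big)ds+\mart .
\]
Let $\theta^i$ solve the linear equation $\theta^i_s=\E_s\int_s^T(A^i\theta^i+n^i)\,ds'$, and set $\beta^i=p^i+\theta^i$. Then $e^i=c^i-\theta^i$, and \eqref{beta} holds. By Gronwall's lemma,
\begin{equation}\label{theta}
|\theta^i_s|^2\le C\,\E_s\int_s^T\|\zeta^i\|_{C^2}^2\,ds' .
\end{equation}
By \eqref{var} and \eqref{stab} the right side is at most $C$, so $\beta^i$ is bounded. Summing \eqref{c} and \eqref{theta} over $i$ and using \eqref{stab} gives \eqref{ent}. The bound \eqref{close} follows from \eqref{stab} and \eqref{theta}.
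\end{proof}

Let $\QQ=\PP^{\boldsymbol\beta}$ be the law under which the players use the drifts $\beta^i$, and let $\mathbf B$ be the driving Brownian motion under $\QQ$. By \eqref{var} and \eqref{ent},
\begin{equation}\label{PQ}
\mathcal H(\PP\,|\,\QQ)=\frac12\E\int_0^T\sum_i|e^i|^2\,ds\le C .
\end{equation}
Define the adjoint processes
\[
Y^i_t=\E^\QQ_t\bigg[\nabla g_T(X^i_T)+\int_t^T\nabla f_s(X^i_s)\,ds\bigg].
\]
The open-loop optimality condition would be $\beta^i=Y^i$. We show that it holds up to a second order error, uniformly in $i$.

\begin{lemma}\label{adjoint}
For all $t$, $\nu$ and $i$, we have $|Y^i_t-\beta^i_t|\le C\varrho_t(\nu)^2$ almost surely.
\end{lemma}
\begin{proof}
Put $q_s=b^\nu(s,X^i_s)$ and $\bar A_s=Db^\nu(s,X^i_s)$. By \eqref{HJB}, under $\PP$,
\begin{equation}\label{q}
dq_s=\big(-\nabla f(X^i_s,\nu_s)+\bar A_s(\beta^i_s-q_s)+\bar A_se^i_s\big)ds+\mart .
\end{equation}
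Under $\QQ$ the same holds without the term $\bar Ae^i$. Define
\[
R=\nabla g_T(X^i_T)-\nabla g(X^i_T,\nu_T)+\int_t^T\big(\nabla f_s(X^i_s)-\nabla f(X^i_s,\nu_s)+\bar A_s(\beta^i_s-q_s)\big)ds .
\]
Together with \eqref{beta}, these equations give
\[
Y^i_t-q_t=\E^\QQ_tR,\qquad\beta^i_t-q_t=\E_tR+\E_t\int_t^T(\bar A_s-A^i_s)e^i_s\,ds .
\]
The last term is at most $C\varrho_t(\nu)^2$ in norm, by \eqref{ent}, \eqref{close} and Cauchy--Schwarz. Moreover $|R|\le C$ and $\E_t|R|^2\le C\varrho_t(\nu)^2$.

Let $\mathcal E$ be the conditional density of $\PP$ with respect to $\QQ$ given $\mathcal F_t$. The squared Hellinger distance is bounded by the relative entropy, so
\[
h^2:=\E^\QQ_t(1-\sqrt{\mathcal E})^2\le\frac12\E_t\int_t^T\sum_j|e^j|^2\,ds\le C\varrho_t(\nu)^2 .
\]
Using $1-\mathcal E=(1-\sqrt{\mathcal E})^2+2\sqrt{\mathcal E}(1-\sqrt{\mathcal E})$, we conclude that
\[
|\E^\QQ_tR-\E_tR|\le Ch^2+2h\,(\E_t|R|^2)^{1/2}\le C\varrho_t(\nu)^2 .\qedhere
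\]
\end{proof}

\section{Selection in the $N$-player game}\label{sec:sel}
We now bring in submodularity. The first lemma says that if the empirical flow is nearly below $\nu$, then the players are nearly below the best response to $\nu$.

\begin{lemma}\label{step}
Let $\nu$ be an $\mathcal F_t$-measurable flow, and let $d\hat X^i_s=b^\nu(s,\hat X^i_s)ds+dW^i_s$ with $\hat X^i_t=X^i_t$. Then
\begin{multline*}
\frac1N\sum_i\E_t\bigg[\sup_{s\in[t,T]}\big|(X^i_s-\hat X^i_s)_+\big|+\int_t^T\big|(\beta^i_s-b^\nu(s,X^i_s))_+\big|\,ds\bigg]\\
\le C\Lambda\,\E_t\bigg[\dd_+(m^N_T,\nu_T)+\int_t^T\dd_+(m^N_s,\nu_s)\,ds\bigg]+\frac C{\sqrt N}.
\end{multline*}
\end{lemma}
\begin{proof}
With the notation of \eqref{q}, the difference $w=\beta^i-q$ satisfies
\[
dw=-\big(\bar Aw+\nabla f_s(X^i)-\nabla f(X^i,\nu_s)+(\bar A-A^i)e^i\big)ds+\mart,
\]
with $w_T=\nabla g_T(X^i_T)-\nabla g(X^i_T,\nu_T)$. The matrix $\bar A$ is cooperative and bounded by $C$. Variation of constants and \eqref{onesided} give
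\[
|(w_s)_+|\le C\,\E_s\bigg[\Lambda\dd_+(m^N_T,\nu_T)+\int_s^T\big(\Lambda\dd_+(m^N_{s'},\nu_{s'})+|e^i_{s'}|\big)ds'\bigg].
\]
The process $X^i-\hat X^i$ solves a linear ODE whose matrix is cooperative and bounded by $C$, with source $w+e^i$. So $\sup_s|(X^i_s-\hat X^i_s)_+|\le C\int_t^T(|w_+|+|e^i|)\,ds$. Finally, $\frac1N\sum_i\E_t\int_t^T|e^i|\,ds\le CN^{-1/2}$ by \eqref{ent}.
\end{proof}

\begin{lemma}\label{predict}
There are deterministic Borel functions $\rho_N\le\kappa$, converging pointwise to $\rho$, with the following property. For each $t$ there is an $\mathcal F_t$-measurable flow $\nu$ such that $\varrho_t(\nu)\le C\rho_N(t)$ almost surely.
\end{lemma}
\begin{proof}
Given $\mathcal F_t$, the processes $\hat X^i$ of Lemma~\ref{step} are independent, and the average of their laws at time $s$ is $\Psi_{t,m^N_t}(\nu)_s$. The conditional expected $\dd$-distance between their empirical measure and this average is at most a number $\epsilon_N\to0$ that depends only on $N$ and $d$. To see this, partition the bounded image of $\R^d$ under $\arctan$ into finitely many small cubes, and apply the variance bound to each cube.

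Now take the iterates $\overline\nu^k$ and $\underline\nu^k$ associated with $(t,m^N_t)$. Lemma~\ref{step}, its mirror image and induction on $k$ give
\[
\E_t\big[\dd_+(m^N_s,\overline\nu^k_s)+\dd_+(\underline\nu^k_s,m^N_s)\big]\le\epsilon_{N,k},\qquad t\le s\le T .
\]
Here $\epsilon_{N,k}$ is deterministic, independent of $t$, and tends to $0$ as $N\to\infty$ for each $k$. The induction starts with $\epsilon_{N,0}=0$. Since $\dd_+$ is bounded, \eqref{three} and (A1) yield $\varrho_t(\overline\nu^k)\le C\Lambda(\gap_k(t)+\epsilon_{N,k}^{1/2})$. In view of \eqref{var}, we may take
\[
\rho_N(t)=\min\Big\{\kappa,\ \Lambda\min_{k\le N}\big(\gap_k(t)+\epsilon_{N,k}^{1/2}\big)\Big\}.\qedhere
\]
\end{proof}

The next result is the counterpart of the majority property in \cite[Proposition 5.1]{BZ}.

\begin{prop}\label{order}
There is a constant $C_*=C_*(d,T,K)$ such that the following holds with $r_N=C_*\int_0^T\rho_N^2\,dt$. If
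\[
d\Z^\pm_t=D\Phi^N(t,\Z^\pm_t)\,dt+d\mathbf B_t,\qquad\Z^\pm_0=\X_0\pm r_N\one,
\]
then almost surely $\Z^-_t\le\X_t\le\Z^+_t$ for all $t\in[0,T]$.
\end{prop}
\begin{proof}
We work under $\QQ$, with vectors in $\R^{dN}$. By Lemmas~\ref{adjoint} and~\ref{predict}, each entry of $\boldsymbol\beta_t-\mathbf Y_t$ is bounded in absolute value by $\delta(t):=C\rho_N(t)^2$. Let $(a,\lambda)$ solve
\[
\dot a=-(\lambda+\delta),\qquad\dot\lambda=-L(a+2\delta),\qquad a(T)=\lambda(T)=0 .
\]
Both functions are nonnegative, and $a(0)\le C\int_0^T\delta\,dt$. We choose $C_*$ so that $a(0)\le r_N$. Put
\[
\tilde\X_t=\X_t+a(t)\one,\qquad w_t=\mathbf Y_t-D\Phi^N(t,\tilde\X_t)-\lambda(t)\one,\qquad M_t=D^2\Phi^N(t,\tilde\X_t).
\]
We claim that $w\le0$. By \eqref{grad}, we have $w_T=0$ and $d\mathbf Y=-DF^N(\X)\,dt+\mart$. It\^o's formula gives
\[
d\big[D\Phi^N(t,\tilde\X)\big]=\big(-DF^N(\tilde\X)+M(\boldsymbol\beta+\dot a\one-D\Phi^N(t,\tilde\X))\big)dt+\mart .
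\]
Therefore $dw=(-Mw+S)\,dt+\mart$, where
\[
S=DF^N(\tilde\X)-DF^N(\X)+M\big(\delta\one-(\boldsymbol\beta-\mathbf Y)\big)-\dot\lambda\one .
\]
By (A3), $DF^N(\tilde\X)-DF^N(\X)\ge-La\one$. The vector multiplied by $M$ has entries in $[0,2\delta]$, so by Lemma~\ref{coop} that term is at least $-2L\delta\one$. Hence $S\ge0$. Let $\partial_s\Gamma_{t,s}=\Gamma_{t,s}M_s$ with $\Gamma_{t,t}=I$. For fixed $N$ this matrix is bounded, and its entries are nonnegative. Thus
\[
w_t=-\E^\QQ_t\int_t^T\Gamma_{t,s}S_s\,ds\le0 .
\]

It follows that the drift of $\tilde\X$ satisfies
\[
\boldsymbol\beta+\dot a\one\le\mathbf Y-\lambda\one\le D\Phi^N(t,\tilde\X).
\]
So $\Z^+-\tilde\X$ solves a linear ODE with a cooperative matrix, a nonnegative source and a nonnegative initial value. Hence $\X\le\tilde\X\le\Z^+$. The lower bound is the mirror image.
\end{proof}

We can now state and prove the main result. Part (ii) uses a version of Serrin's sweeping argument (see \cite{Sa}), so that no smoothness of the master equation is needed.

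\begin{thm}\label{main}
Assume (A1)--(A3), and let
\[
r=C_*\int_0^T\rho(t)^2\,dt\le C_*T\kappa^2 .
\]
For each $N$, let $\boldsymbol\alpha$ be any closed-loop Nash equilibrium with i.i.d.\ initial states of law $\mu$.
\begin{enumerate}[(i)]
\item Both $\inf_{\nu\in\mathcal M^r}\sup_t\dd_+(m^N_t,\nu_t)$ and $\inf_{\nu\in\mathcal M^{-r}}\sup_t\dd_+(\nu_t,m^N_t)$ tend to $0$ in probability.
\item Suppose that there is no shock in $[-r,r]$. Let $m^0$ be the optimal flow started from $\mu$, and $b^0=b^{m^0}$. Then $\E\sup_t\dd(m^N_t,m^0_t)\to0$. Moreover, if $d\hat X^i_t=b^0(t,\hat X^i_t)\,dt+dW^i_t$ with $\hat X^i_0=X^i_0$, then
\begin{equation}\label{chaos}
\frac1N\sum_{i=1}^N\E\bigg[\sup_{t\le T}|X^i_t-\hat X^i_t|+\int_0^T|\alpha^i_t-b^0(t,X^i_t)|^2\,dt\bigg]\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
By dominated convergence, $r_N\to r$. Proposition~\ref{order} and Lemma~\ref{limit}(b) give (i) in $\QQ$-probability. By \eqref{PQ} and the entropy inequality, any event $E$ satisfies
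\[
\PP(E)\le\frac{C+\log2}{\log(1/\QQ(E))}.
\]
So (i) also holds in $\PP$-probability.

For (ii), write $\mathcal M^a=\{m^a\}$ and $b^a=b^{m^a}$ for $|a|\le r$. By Lemma~\ref{limit}(a), both $m^a$ and $b^a$ are continuous in $a$, the latter in the supremum norm. Let
\[
\mathcal S=\big\{a\in[0,r]:\ \E\,\dd_+(m^N_t,m^a_t)\to0\text{ for every }t\big\}.
\]
This set is closed, and it contains $r$ by (i). Let $a=\min\mathcal S$ and suppose that $a>0$. Lemma~\ref{step} with $\nu=m^a$ and the law of large numbers give
\begin{equation}\label{sweep}
\E\,\dd_+\big(m^N_t,\Psi_{0,\mu}(m^a)_t\big)\to0\qquad\text{for every }t .
\end{equation}
Take $\xi_0\sim\mu$ and a single Brownian motion. Let $\hat\xi$ have drift $b^a$ and start from $\xi_0$. For $a'\in[0,r]$, let $\xi^{a'}$ have drift $b^{a'}$ and start from $\xi_0+a'\one$. Then $\hat\xi$ has flow $\Psi_{0,\mu}(m^a)$, and $\xi^{a'}$ has flow $m^{a'}$ because $m^{a'}$ is an equilibrium. Lemma~\ref{coop} and Gronwall's lemma give the pathwise bounds
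\[
\xi^a_t-\hat\xi_t\ge ae^{-LT}\one,\qquad|\xi^{a'}_t-\xi^a_t|\le C\big(|a-a'|+\|b^a-b^{a'}\|_\infty\big).
\]
So $\hat\xi\le\xi^{a'}$ for some $a'\in[0,a)$. By \eqref{sweep}, $a'\in\mathcal S$, which is a contradiction. Hence $0\in\mathcal S$, and by reflection $\E\,\dd_+(m^0_t,m^N_t)\to0$ as well.

Now apply Lemma~\ref{step} and its mirror image with $\nu=m^0$. As $\beta^i$ and $b^0$ are bounded, we obtain \eqref{chaos} with $\beta^i$ in place of $\alpha^i$. By \eqref{PQ} we may replace $\beta^i$ by $\alpha^i$. The $\hat X^i$ are i.i.d.\ with flow $m^0$, so the convergence of $m^N$ follows.
\end{proof}

\begin{cor}\label{crowd}
In the game \eqref{example} there is a constant $C_0$, independent of $\varepsilon$ and $\psi$, with the following property. If $C_0\varepsilon^2<x_0<\ell\varepsilon$, then the mean field game has at least three equilibria, and every sequence of closed-loop Nash equilibria converges to the flow of $\Pi^1$.
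\end{cor}
\begin{proof}
Here $r\le C_0\varepsilon^2$ with $C_0=4K^2C_*$. For $|a|\le r$ we have $0<x_0+a<2\ell\varepsilon<1$. Apply Proposition~\ref{many} and Theorem~\ref{main}.
\end{proof}

\begin{remark}
By Brownian scaling, \eqref{example} is the game with noise intensity $\sigma=1/\varepsilon$ and terminal reward $\phi_\sigma(x)\psi(\int\phi_\sigma\,dm)$, where $\phi_\sigma(x)=\sigma\tanh(x/\sigma)$. This is a bounded version of the interaction in \cite{DFT}. In these units, uniqueness fails for $0<|x_0|<\ell$, and the optimizer is selected for $C_0/\sigma<|x_0|<\ell$.
\end{remark}

\begin{remark}
The margin can be small even when $\kappa$ is not. Add to \eqref{example} any fixed $\dd$-Lipschitz function of $m$ alone. This changes the $N$-player equilibria, but not the mean field problems. Since $|b^\nu|\le\varepsilon$, we have $\gap_1\le2\varepsilon$, while $K$ and $\Lambda$ are bounded uniformly in $\varepsilon$. So Corollary~\ref{crowd} remains true, with $C_0$ depending on $\psi$ and on the added function.
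\end{remark}

\begin{remark}
Theorem~\ref{main} also holds if each player is rewarded according to the empirical measure of the others, as in \cite{DJS}. The drift and the terminal value of $\Theta^i$ then change by $O(\Lambda/N)$. This adds $O(\Lambda^2/N)$ to the bounds in \eqref{ent} and Lemma~\ref{adjoint}, and the rest of the proof is the same.
\end{remark}

\section{Conclusion}
For submodular potential games with quadratic control cost, closed-loop equilibria select the optimizer of the potential outside a margin that is quadratic in the spread of the mean field equilibria. No smallness is assumed in Theorem~\ref{main}. However, the margin may cover the whole region of non-uniqueness when the spread is large, and then the theorem does not distinguish between the equilibria.

We have not determined the limit inside the margin. Formally, the term $\zeta^i(X^i)$ in the control of player $i$ is of order one while the empirical measure is within $1/N$ of a shock. This suggests that it displaces the shock by an amount of order $\rho^2$, in which case the margin could not be removed in general. We have not proved this. Submodularity is used in every comparison of Section~\ref{sec:sel}, and we do not know how to treat general potential games.

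\end{document}
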